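# Semi-bounded states of Dirac type operators cannot be localized: a short proof from the uncertainty principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bär and Strohmaier proved that a non-zero section in a semi-bounded spectral subspace of a Dirac type operator on a connected manifold cannot vanish on a non-empty open set. We give a short proof of their theorem in full generality. It uses no wave propagation and no complex analysis, and it quotes no unique continuation theorem or Carleman estimate. One integration by parts produces a solution of an elliptic equation that vanishes on an open set. Heisenberg's inequality and the divergence of $\int_1^\infty d\tau/\tau$ then show that this solution is zero.

## 1. Introduction

Manifolds have no boundary, bundles have finite rank, and differential operators have smooth coefficients. The symbol of a first order operator $L=\sum a_j\partial_j+b$ is $\sigma_L(\xi)=\sum a_j\xi_j$. An operator $D$ on a Hermitian bundle over a Riemannian manifold is of *Dirac type* if it has order one, is formally self-adjoint, and satisfies $\sigma_D(\xi)^2=-|\xi|^2$.

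**Theorem** (Bär–Strohmaier [BS]). *Let $M$ be a connected Riemannian manifold, $E\to M$ a Hermitian bundle, and $D$ a Dirac type operator on $C_c^\infty(M,E)$ with a self-adjoint extension $A$ in $L^2(M,E)$. Let $\varphi\in L^2(M,E)$ satisfy*
$$\chi_{(-\infty,\lambda_0]}(A)\varphi=0\qquad\text{or}\qquad\chi_{[\lambda_0,\infty)}(A)\varphi=0$$
*for some $\lambda_0\in\mathbb R$. If $\varphi$ vanishes on a non-empty open set $\mathcal O\subset M$, then $\varphi=0$.*

The manifold need not be complete, the extension $A$ is arbitrary, and $\varphi$ need not lie in the domain of $A$.

### Previous work

The case of the free Dirac operator on $\mathbb R^3$ is in Thaller's book [Th, Corollary 1.7], and Bär [B] treated closed manifolds. The only proof of the general case that I know is that of [BS]. It has four parts.

1. Finite propagation speed is established on possibly incomplete manifolds, by reduction to the compact case. It shows that $e^{itA}\varphi$ vanishes on a smaller open set for small real $t$.
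2. Holomorphic extension in $t$ and Schwarz reflection show that $e^{-tA}\varphi$ vanishes on that set for all $t>0$.
3. The section $e^{-tA}\varphi$ gives a solution of a Dirac type equation on $(0,\infty)\times M$.
4. The weak unique continuation theorem for Dirac type operators is quoted.

The theorem quoted in part 4 follows from Aronszajn's theorem [A]. The standard elementary proof is due to Booss-Bavnbek and Wojciechowski [BW, Chapter 8] and was simplified in [Bo]; see also [BMW] and [BL, §1.2]. It splits the operator into normal and tangential parts along geodesic spheres, starting from one that touches the support of the solution. It then proves a Carleman estimate with a convex weight on a sufficiently thin annulus. The logarithmic convexity method of Agmon and Nirenberg [AN] offers another route from the same splitting.

### What is new

The contribution of this note is the proof, which makes two independent simplifications.

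* **Parts 1 and 2 are removed** (Section 3). We never need to show beforehand that $e^{-tA}\varphi$ vanishes somewhere. We attach $(-\infty,0]\times\mathcal O$ to the half cylinder and extend the solution by zero. If one quotes weak unique continuation, as [BS] does, this short section is already the whole proof.
* **Part 4 is replaced by a direct argument of three inequalities** (Section 4). It works in an arbitrary chart with the linear weight $e^{-\tau r}$. It needs no geodesic coordinates, touching sphere, tangential operator, convexified weight or smallness condition.

Section 5 shows that the same proof applies under weaker hypotheses.

### Sources of the ideas

The use of $e^{-tA}\varphi$ on the half cylinder comes from [BS]. Extension by zero across a hypersurface is a standard device for Cauchy problems [BW, Lemma 12.3]. Treating a nonlocal uniqueness question as a Cauchy problem in one more dimension is familiar for the fractional Laplacian [GSU].

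The identity in (5) below is the commutator identity behind $L^2$ Carleman estimates. Normalized exponentially weighted states were used by Froese and Herbst [FH]. Wolff [W] proved unique continuation theorems by studying how a weighted measure concentrates as a linear weight varies. I have not seen the mean and variance argument of Section 4 elsewhere.

## 2. Tools

Write $L^*$ for the formal adjoint of a first order operator $L$. The product rule and integration by parts give
$$[L,f]=\sigma_L(df),\qquad \sigma_{L^*}(\xi)=-\sigma_L(\xi)^*$$
for smooth functions $f$ and real covectors $\xi$. The operator $L$ is elliptic if $\sigma_L(\xi)$ is invertible for $\xi\ne0$.

Besides the spectral theorem, we use two textbook facts about a first order elliptic operator $L$ [Ta, Chapter 5, §11].

* **Elliptic regularity.** A distributional solution of $Lu=0$ is smooth.
* **The elliptic estimate.** For each compact set $K$ there is a constant $C$ such that $\|v\|_{H^1}\le C(\|Lv\|+\|v\|)$ for all smooth $v$ supported in $K$.

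Unmarked norms and inner products are those of $L^2$. Neither fact contains any unique continuation. Their analogues hold for elliptic operators of every order, including those for which unique continuation fails [P].

The following statement is classical. We prove it from scratch in Section 4.

**Lemma.** *Let $P$ be a first order operator on a Hermitian bundle over a connected Riemannian manifold $X$, with*
$$\sigma_P(\xi)^*\sigma_P(\xi)=|\xi|^2\qquad\text{for all }\xi\in T^*X. \tag{1}$$
*If a smooth solution of $Pu=0$ vanishes on a non-empty open set, then $u=0$.*

## 3. Proof of the Theorem

Replacing $(D,A)$ by $(-D,-A)$ if necessary, we may assume that the spectral measure of $\varphi$ is supported in a half line $[a,\infty)$. Put
$$u(t)=e^{-tA}\varphi\quad(t\ge0),\qquad u(t)=0\quad(t<0).$$
By the spectral theorem, $u$ is continuous on $[0,\infty)$ and continuously differentiable on $(0,\infty)$ as an $L^2$-valued function. For $t>0$ we have $u(t)\in\operatorname{dom}A$ and $u'(t)=-Au(t)$.

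Regard $u$ as a locally square-integrable section of the pull-back of $E$ to the connected open set
$$X=\big((0,\infty)\times M\big)\cup\big(\mathbb R\times\mathcal O\big)\subset\mathbb R\times M,$$
with the product metric. Let $P=\partial_t+D$, so that $P^*=-\partial_t+D$. The operator $P$ satisfies (1), because
$$\big(s+\sigma_D(\xi)\big)^*\big(s+\sigma_D(\xi)\big)=s^2-\sigma_D(\xi)^2=s^2+|\xi|^2 .$$

Let $\psi$ be a smooth section with compact support in $X$. Each slice $\psi(t)$ lies in $C_c^\infty(M,E)$, where $A=D$. Hence, for $t>0$,
$$\frac{d}{dt}\big(u(t),\psi(t)\big)=-\big(u(t),(P^*\psi)(t)\big).$$
Integration gives
$$\int_0^\infty\big(u(t),(P^*\psi)(t)\big)\,dt=\big(\varphi,\psi(0)\big)=0, \tag{2}$$
since $\psi(0)$ is supported in $\mathcal O$.

Thus $Pu=0$ on $X$ in the sense of distributions, and $u$ is smooth on $X$ by elliptic regularity. It vanishes on $(-\infty,0)\times\mathcal O$ by definition, so the Lemma gives $u=0$ on $X$. Therefore $\varphi=\lim_{t\downarrow0}u(t)=0$. ∎

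## 4. Proof of the Lemma

The idea is to multiply the solution by $e^{-\tau r}$, where $r$ is a radial coordinate, and to normalize. As $\tau$ grows, the mean of $r$ decreases at a rate equal to twice its variance. The uncertainty principle keeps the variance above $c/\tau$, so the mean of a positive function would tend to $-\infty$.

**Setting.** Suppose $u\neq0$. Then $\operatorname{supp}u$ is neither empty nor all of $X$, so it has a boundary point. Identify a neighbourhood of this point with $\mathbb R^n$ by any chart. The section $u$ vanishes on a non-empty open subset of $\mathbb R^n$, but not on all of $\mathbb R^n$.

After a translation and a dilation, $u$ vanishes near $0$ but not identically on the ball $B=\{r<1\}$, where $r$ is the Euclidean norm. Choose $\zeta\in C_c^\infty(\mathbb R^n)$ equal to $1$ on $B$, and put $w=\zeta u$. Then $w$ has compact support in $\mathbb R^n\setminus\{0\}$. From now on we work on $\mathbb R^n\setminus\{0\}$, keeping the volume measure of $X$ and the given bundle metric.

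By (1), $\sigma_P(\xi)$ is $|\xi|$ times a unitary map. Since $dr\ne0$, we can define the elliptic operator
$$Q=\sigma_P(dr)^{-1}P.$$
The section $Qw$ is supported in $\{r\ge1\}$, and
$$[Q,r]=1,\qquad [Q,Q^*]\ \text{ has order at most one.} \tag{3}$$
The first assertion says that $\sigma_Q(dr)=1$. For the second, $\sigma_Q(\xi)$ is a scalar multiple of a unitary map, so it commutes with $\sigma_{Q^*}(\xi)=-\sigma_Q(\xi)^*$. Hence $QQ^*$ and $Q^*Q$ have the same second order terms.

For $\tau\ge1$ put
$$v=\frac{e^{-\tau r}w}{\|e^{-\tau r}w\|},\qquad m=m(\tau)=(rv,v)\ge0 .$$
Below, $C$ and $c$ denote positive constants independent of $\tau$, which may change from line to line.

**Three inequalities.** We have $(Q+\tau)(e^{-\tau r}w)=e^{-\tau r}Qw$. Since $r\ge1$ on the support of $Qw$ and $r<1$ on $B$,
$$\|(Q+\tau)v\|=\frac{\|e^{-\tau r}Qw\|}{\|e^{-\tau r}w\|}\le\frac{e^{-\tau}\|Qw\|}{e^{-\tau}\|w\|_{L^2(B)}}\le C. \tag{4}$$

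The support of $v$ does not depend on $\tau$, so (4) and the elliptic estimate give $\|v\|_{H^1}\le C\tau$. Since $[Q,Q^*]$ has order at most one,
$$\|(Q^*+\tau)v\|^2=\|(Q+\tau)v\|^2+\big([Q,Q^*]v,v\big)\le C\tau. \tag{5}$$

Now apply Heisenberg's argument to the relation $[Q+\tau,\,r-m]=1$. By Cauchy–Schwarz, (4) and (5),
$$1=\big((r-m)v,(Q^*+\tau)v\big)-\big((Q+\tau)v,(r-m)v\big)\le C\sqrt\tau\,\|(r-m)v\|. \tag{6}$$

**Conclusion.** Differentiating $m=\int re^{-2\tau r}|w|^2\big/\int e^{-2\tau r}|w|^2$ and using (6), we obtain
$$m'(\tau)=-2\big((r^2v,v)-m^2\big)=-2\|(r-m)v\|^2\le-\frac c\tau .$$
Hence $m(\tau)\le m(1)-c\log\tau\to-\infty$. This contradicts $m\ge0$. ∎

The proof of the Theorem is now complete.

## 5. Two extensions by the same proof

**Exponential spectral tails.** *The spectral hypothesis may be weakened to $\varphi\in\operatorname{dom}e^{-\beta A}$ or $\varphi\in\operatorname{dom}e^{\beta A}$ for some $\beta>0$.* An extension of this kind is indicated in the concluding remarks of [BS].

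After a change of sign we are in the first case. By the spectral theorem and dominated convergence, $u(t)=e^{-tA}\varphi$ is continuous on $[0,\beta)$ and is a $C^1$ solution of $u'=-Au$ on $(0,\beta)$. Section 3 then applies with $X$ replaced by the connected set $X\cap\{t<\beta\}$.

**Non-smooth potentials.** *The Theorem also holds for every self-adjoint extension of $D+V$ on $C_c^\infty(M,E)$, where $V$ is a measurable, locally bounded field of Hermitian endomorphisms.*

Keep $P=\partial_t+D$. The computation (2) now gives $Pu=-Vu\in L^2_{\rm loc}(X)$. Hence $u\in H^1_{\rm loc}(X)$, by the Sobolev form of elliptic regularity [Ta, Chapter 5, §11]. In Section 4 we get
$$Qw=\sigma_Q(d\zeta)u-\sigma_P(dr)^{-1}Vw .$$
The first term is supported in $\{r\ge1\}$ and the second is bounded pointwise by $C|w|$. So the bound $\|(Q+\tau)v\|\le C$ persists. The elliptic estimate and the identities in (5) and (6) extend by density to compactly supported $H^1$ sections, and the rest of the proof is unchanged.
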